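# Entrainment in cooperative tridiagonal systems without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margaliot and Sontag proved that a periodic system with totally positive variational equations entrains, and asked what survives under total nonnegativity. We treat that case with no irreducibility or observability assumption. The period-to-period increments of every bounded solution are square summable, with a bound that needs no lower bound on the couplings. Hence every bounded solution approaches a connected set of periodic solutions with the forcing period. This gives entrainment under much weaker hypotheses, including for almost every constant input. Examples show that the exponent 2 is optimal and that convergence to a single periodic solution can fail.

## 1. Setting and known results

Consider
$$\dot x=f(t,x),\qquad x\in\Omega\subset\mathbb R^n,\qquad f(t+T,\cdot)=f(t,\cdot).\tag{1}$$
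Solutions are locally absolutely continuous and satisfy (1) almost everywhere. A solution on $[0,\infty)$ is *precompact* if it stays in a compact subset of $\Omega$. It *entrains* if $x(t)-\bar x(t)\to0$ for some $T$-periodic solution $\bar x$.

The best earlier results known to me are the following. Literature other than [3] is cited from memory.

* Smillie [1] (autonomous case) and Smith [2] (periodic case) proved that precompact solutions entrain when $f$ is sufficiently smooth and its Jacobian is tridiagonal with **strictly positive** sub- and superdiagonals.
* Margaliot and Sontag [3, Theorem 10], building on Schwarz [4], proved entrainment for $f$ of class $C^1$ in $x$ on a compact convex invariant set. They assume that the Jacobians averaged along segments generate totally positive differential systems (TPDS). In [3, §5] they ask about totally nonnegative systems (TNDS), in which couplings may vanish.
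* Weiss and Margaliot [5] allow nonnegative couplings but add an **observability-type condition**, through which an end coordinate distinguishes different solutions.
* For $n=2$, no strictness is needed [6, 7].

The other extensions I know, such as those to recurrent forcing [8] and discrete time [9], retain a strictness assumption.

Write $|\cdot|$ for the maximum norm, $r^+=\max(r,0)$, and
$$D_j(z)=z_{j-1}^++|z_j|+z_{j+1}^+\qquad(z\in\mathbb R^n),$$
omitting terms with index $0$ or $n+1$. Our only standing hypothesis is:

**(H)** There is a $T$-periodic $L\ge0$ with $\Lambda:=\int_0^TL<\infty$ such that, for almost every $t$,
$$f_j(t,\xi)-f_j(t,\eta)\le L(t)D_j(\xi-\eta)\qquad(\xi,\eta\in\Omega,\ 1\le j\le n).$$

The set $\Omega$ is arbitrary. Hypothesis (H) implies that $f(t,\cdot)$ is $3L(t)$-Lipschitz. On a convex set, (H) holds if the Jacobian is tridiagonal, has nonnegative off-diagonal entries, and has entries bounded by $L(t)$. This sign pattern is exactly the TNDS condition [3, Theorem 7]. Saturations, dead zones and switched-off couplings are all allowed.

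## 2. New results

**Theorem 1 (uniform estimate).** Assume (H). Let $x$ be a solution on $[0,NT]$, and put $R=\max_{0\le k\le N}|x(kT)-x(0)|$. Then for every $i$,
$$\boxed{\ \sum_{k=0}^{N-1}\big|x_i((k+1)T)-x_i(kT)\big|^2\le e^{70(1+\Lambda)}\,nR^2.\ }$$

The constant is not optimized. To my knowledge, the estimate is new even for the periodic systems of [2, 3].

For a precompact solution, let $\omega(x)$ be the set of uniform limit points of the functions $x(\cdot+kT)|_{[0,T]}$ as $k\to\infty$.

**Theorem 2 (limit sets).** Assume (H), and let $x$ be precompact. Then $x(t+T)-x(t)$ tends to zero and belongs to $L^2(0,\infty)$. The set $\omega(x)$ is a nonempty, compact, connected set of $T$-periodic solutions, all with the same first component and the same last component. If $f$ is autonomous, every limit point of $x(t)$ is an equilibrium.

For adjacent sites $j,k$, call the arrow $j\to k$ *effective* if the following holds for all $t$ in some set of positive measure: $f_k(t,\xi)\ne f_k(t,\eta)$ whenever $\xi_j\ne\eta_j$ while $\xi,\eta$ agree at $k$ and at the other neighbour of $k$, if there is one. Different arrows may act at disjoint times.

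**Theorem 3 (entrainment).** Under (H), every precompact solution entrains in each of these two cases:

**(a)** The $T$-periodic solutions with any prescribed first and last components form a totally disconnected set, for example a countable set.

**(b)** Every site in $\{2,\dots,n-1\}$ is joined to site $1$ or site $n$ by a directed path of effective arrows.

Moreover:

**(c)** Let $\Omega$ be open and convex, let $f$ and $\partial_xf$ be continuous, and let $\partial_xf$ be tridiagonal with nonnegative off-diagonal entries. Then for Lebesgue-almost every $c\in\mathbb R^n$, every precompact solution of $\dot x=f(t,x)+c$ entrains.

**Theorem 4 (sharpness).** Let $n\ge3$, and let $\mathcal A$ be any set of arrows that fails the path condition in (b). There are autonomous systems on compact invariant boxes, satisfying (H) and with every arrow of $\mathcal A$ effective, of each of these kinds:

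1. The field is $C^\infty$ and some solution does not entrain for any $T$.
2. The field is $C^1$ and some solution has $\sum_k|x(k+1)-x(k)|^p=\infty$ for every $0<p<2$.

Thus the exponent in Theorem 1 is optimal, and (b) is the exact condition on arrows that guarantees entrainment. In particular, one cannot simply replace TPDS by TNDS in [3, Theorem 10].

**Comparison.** The assumptions of [3, Theorem 10] imply (H), reading the Jacobian bound there as uniform on the compact state space. They also imply that distinct periodic solutions have distinct first components. So that theorem is a case of (a) in which each set has at most one element. The same applies to any condition of observability from an end coordinate, and to $n=2$. Theorems 1, 2 and 3(c) need no such condition.

**Method.** We compare a solution with a two-parameter family of periodic solutions driven by constant inputs at the two ends of the chain. Each comparison permits only $n+1$ degenerate crossings, and we integrate this count over the family. For autonomous problems, the use of stationary solutions that ignore the boundary conditions goes back to Zelenyak [10] and Matano, and to Fiedler and Gedeon [11] for strictly coupled chains. The new ingredients are the periodic family and a Harnack inequality for it that is uniform as couplings vanish.

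## 3. Linear lemmas

Let $\mathcal V\subset\mathbb R^m$ consist of the vectors with $z_1z_m\ne0$ and with $z_{j-1}z_{j+1}<0$ at every interior zero $z_j=0$. We use one result from total positivity.

**Fact** ([3, Theorems 5 and 8]; [4] for continuous coefficients). *Let $A(t)$ be a measurable, locally bounded, tridiagonal $m\times m$ matrix whose sub- and superdiagonal entries are at least $\delta>0$. Every nonzero solution of $\dot z=A(t)z$ lies in $\mathcal V$ at all but at most $m-1$ times.*

The first lemma is essentially due to Schwarz.

**Lemma 1.** Let $\dot z=A(t)z$ on $[0,\infty)$, where $A$ is $m\times m$, locally integrable and tridiagonal, with nonnegative off-diagonal entries. Then $z_1$ changes sign at most $m-1$ times. If $z_1$ is periodic, it vanishes either identically or nowhere. The same holds for $z_m$.

*Proof.* Suppose $z_1$ has strictly alternating signs at $m+1$ times. On a compact interval containing them, approximate $A$ in $L^1$ by continuous tridiagonal matrices with positive sub- and superdiagonals. The corresponding solutions converge uniformly. One of them therefore has a first component with at least $m$ zeros, contradicting the Fact.

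If $z_1$ is periodic, we may now assume $z_1\ge0$. The solution $v$ with $v(0)=(1,\dots,1)$ stays strictly positive. If $z_1$ took both zero and positive values, then $z_1-\varepsilon v_1$ would change sign more than $m-1$ times for small $\varepsilon>0$, which is impossible. Reversing the indices treats $z_m$. ∎

Next consider linear chains on the whole time axis with two constant end coordinates:
$$\dot z_0=\dot z_{n+1}=0,\qquad \dot z_j=\alpha_jz_{j-1}+d_jz_j+\beta_jz_{j+1}\quad(1\le j\le n).\tag{2}$$
The coefficients are measurable, with $0<\delta\le\alpha_j,\beta_j\le\ell$ and $|d_j|\le\ell$. Call a time $t$ *singular* for $z$ if, for some $1\le j\le n$,
$$z_j(t)=0\quad\text{and}\quad z_{j-1}(t)z_{j+1}(t)\ge0.$$
In particular, a time at which two adjacent coordinates vanish is singular.

**Lemma 2.** A nonzero solution of (2) has at most $n+1$ singular times. A nonzero periodic solution has none.

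*Proof.* If $z_0=0$, delete that coordinate. Otherwise rewrite its equation as $\dot z_0=(-z_1/z_0)z_0+z_1$. Treat $z_{n+1}$ in the same way. The Fact applies to the resulting vector, which has dimension at most $n+2$ and lies outside $\mathcal V$ at each singular time. For a periodic solution, one singular time would give infinitely many. ∎

From now on put
$$E=e^{3\ell},\qquad H=4E^3.$$
These constants depend on neither $\delta$ nor $n$.

**Lemma 3 (Harnack inequality).** If $w$ is a $1$-periodic solution of (2), then for $0\le e\le n$ and all $s,t$,
$$|w_e(t)|+|w_{e+1}(t)|\le H\big(|w_e(s)|+|w_{e+1}(s)|\big).$$

*Proof.* Assume $w\ne0$, so that there are no singular times.

*Step 1: a lattice path.* Give zero entries the sign $+$. Let $\mu_j(t)$ be the number of sign changes in $w_0(t),\dots,w_j(t)$, and put
$$P_j(t)=(\mu_j(t),\,j-\mu_j(t))\in\mathbb Z^2.$$
The cells $P_0(t),\dots,P_{n+1}(t)$ form a path. Its steps are $(1,0)$ at a sign change and $(0,1)$ otherwise. Define
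$$u_{\mu,\nu}(t)=\begin{cases}|w_j(t)|&\text{if }(\mu,\nu)=P_j(t),\\0&\text{if }(\mu,\nu)\text{ is not on the path.}\end{cases}$$

The end coordinates are constant, and every other zero entry lies between entries of strictly opposite signs. Hence $P_j$ is locally constant on $\{t:w_j(t)\ne0\}$. For $j=\mu+\nu$, the function $u_{\mu,\nu}$ thus equals $|w_j|$ on a union of components of that open set and vanishes elsewhere. It is Lipschitz and $1$-periodic.

A neighbour of $w_j$ with the same sign occupies a cell $(\mu,\nu\pm1)$ and contributes positively to $\frac d{dt}|w_j|$. A neighbour with the opposite sign occupies a cell $(\mu\pm1,\nu)$ and contributes negatively. Also, $\dot u_{\mu,\nu}=0$ almost everywhere on the zero set of $u_{\mu,\nu}$. Therefore, almost everywhere,
$$-\ell(u_{\mu-1,\nu}+u_{\mu,\nu}+u_{\mu+1,\nu})\le\dot u_{\mu,\nu}\le\ell(u_{\mu,\nu-1}+u_{\mu,\nu}+u_{\mu,\nu+1}).\tag{3}$$

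*Step 2: a propagation rule.* A *row* has $\mu$ fixed and a *column* has $\nu$ fixed. Let $S$ be a row, column, half-row or half-column, and put $U=\sum_Su$. For a half-line, suppose that $u\le\eta$ at all times in the cell of the same line just beyond its endpoint. For a full line put $\eta=0$. Then
$$U(t)\le E\,(U(s)+\eta)\quad\text{for all }t.\tag{4}$$
Indeed, for rows (3) gives $\dot U\le3\ell(U+\eta)$, which we integrate forward from $s$ over one period. For columns it gives $\dot U\ge-3\ell(U+\eta)$, which we integrate backward.

*Step 3: applying the rule.* Let $\Gamma$ be the path at time $s$, and put $m=|w_e(s)|+|w_{e+1}(s)|$. Rule (4) is invariant under translations, transposition and point reflections of the lattice. So we may assume $P_e(s)=(0,0)$ and $P_{e+1}(s)=(0,1)$. Then
$$\Gamma\subset\{\mu\le0,\ \nu\le0\}\cup\{\mu\ge0,\ \nu\ge1\}.$$
It suffices to prove $u\le2E^3m$ at all times on the two diagonals $\mu+\nu\in\{0,1\}$.

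*Case A: $\Gamma$ meets the row $\mu=0$ only in $(0,0)$ and $(0,1)$.* By (4), $u\le Em$ on this row at all times. The half-columns $\{\mu\ge1\}$ with fixed $\nu\le0$ miss $\Gamma$, as do the half-columns $\{\mu\le-1\}$ with fixed $\nu\ge1$. By (4), $u\le E^2m$ on them. These sets and the row cover both diagonals.

*Case B: $\Gamma$ contains $(0,2)$ or $(0,-1)$.* Using the reflection $(\mu,\nu)\mapsto(-\mu,1-\nu)$, assume it contains $(0,2)$. Then $\Gamma$ meets the column $\nu=1$ only in $(0,1)$, so $u\le Em$ on this column at all times. The half-rows $\{\nu\le0\}$ with fixed $\mu\ge1$ miss $\Gamma$, as do the half-rows $\{\nu\ge2\}$ with fixed $\mu\le-1$. Hence $u\le E^2m$ on them.

This covers both diagonals except $(0,0)$. In particular, it covers $(0,1)$ and $(1,0)$. At least one of the half-lines
$$\{(0,\nu):\nu\le0\},\qquad\{(\mu,0):\mu\le0\}$$
meets $\Gamma$ only in $(0,0)$. Applying (4) to it gives $u_{0,0}\le E(m+E^2m)\le2E^3m$. ∎

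## 4. The estimate for regular chains

A *regular chain* is a system on $\mathbb R^{n+2}$ of the form
$$\dot\theta_0=\dot\theta_{n+1}=0,\qquad
\dot\theta_j=F_j(t,\theta):=\tfrac14(\theta_{j-1}+\theta_{j+1})+b_j(t,\theta_{j-1},\theta_j,\theta_{j+1})\quad(1\le j\le n).\tag{5}$$
Here the $b_j$ are smooth and $1$-periodic in $t$, and
$$|b_j|\le M,\qquad|\partial_jF_j|\le\ell,\qquad\delta\le\partial_{j\pm1}F_j\le\ell,$$
with $0<\delta\le\frac14$ and $\ell\ge1$. Solutions exist for all time. Differences of solutions, and solutions of variational equations, satisfy systems of the form (2).

Let $\Theta$ be the set of $1$-periodic solutions of (5), identified with their initial values.

**Lemma 4.**

(i) $\Theta$ is a smooth surface. For each $t$ and $0\le e\le n$, the map $\pi_e^t(\theta)=(\theta_e(t),\theta_{e+1}(t))$ is a diffeomorphism from $\Theta$ onto $\mathbb R^2$.

(ii) Put $K_e^t=\pi_e^t\circ(\pi_e^0)^{-1}$. The derivative $DK_e^t$ and its inverse have norm at most $H$ with respect to $\|\cdot\|_1$. In particular, $|\det DK_e^t|\le H^2$. For integer $t$, $K_e^t$ is the identity.

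(iii) Every $\theta\in\Theta$ satisfies $|\dot\theta_j|\le4M$ and $|\theta_{j-1}+\theta_{j+1}|\le20M$ for $1\le j\le n$.

*Proof.* (i) We may take $t\in[0,1]$. For the solution $\theta$ with initial value $\xi\in\mathbb R^{n+2}$, put
$$G(\xi)=\Big((\theta_j(1)-\theta_j(0))_{j=1}^n,\ \theta_e(t),\ \theta_{e+1}(t)\Big).$$
A vector in $\ker DG(\xi)$ gives a variational solution $w$ on $[0,1]$ with $w(1)=w(0)$ and $w_e(t)=w_{e+1}(t)=0$. Extend $w$ and the coefficients of its equation periodically. Lemma 2 gives $w=0$. Thus $G$ is a local diffeomorphism.

By variation of constants, $G(\xi)=G_0\xi+O(1)$, where $G_0$ is the corresponding linear map for $b=0$. The same argument shows that $G_0$ is invertible, so $G$ is proper. A proper local diffeomorphism of $\mathbb R^{n+2}$ is a covering map, hence a diffeomorphism. Since $\Theta=G^{-1}(\{0\}\times\mathbb R^2)$, (i) follows.

(ii) Tangent vectors to $\Theta$ are $1$-periodic variational solutions. Apply Lemma 3 to them.

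(iii) Let $S=\max_{j,t}|\dot\theta_j(t)|$. Each coordinate differs from its mean by at most $S$, and $\dot\theta_j$ has mean zero. Subtracting means in (5) gives $S\le S/2+2M$, so $S\le4M$. Then (5) gives $|\theta_{j-1}+\theta_{j+1}|\le4(S+M)\le20M$. ∎

By smooth dependence and the implicit function theorem, $K_e^t$ and its inverse are jointly smooth in $t$ and the space variable.

**Proposition 5.** If a solution $y$ of a regular chain satisfies $|y(t)|\le M$ on $[0,N]$, then for $1\le i\le n$,
$$\sum_{k=0}^{N-1}|y_i(k+1)-y_i(k)|^2\le40000\,\ell H^4(n+1)M^2.$$

*Proof.* For $0\le e\le n$, let $\gamma_e^t\in\Theta$ be the unique periodic solution that agrees with $y$ at time $t$ in coordinates $e$ and $e+1$. For $\theta\in\Theta$ put
$$v_i(t,\theta)=\dot y_i(t)-\dot\theta_i(t).$$
For $1\le i\le n$ define
$$r_i(t)=\max\big(|v_i(t,\gamma_{i-1}^t)|,\ |v_i(t,\gamma_i^t)|\big).$$
Note that $v_{n+1}=0$, and put $r_{n+1}=0$. We first bound $\int r_i^2$.

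*Step 1: an arc of singular comparisons.* Fix $t\in[0,N]$. By Lemma 4(i), the curve
$$\{\theta\in\Theta:\theta_i(t)=y_i(t)\}$$
is parametrized diffeomorphically by each of $q_-=\theta_{i-1}(t)$ and $q_+=\theta_{i+1}(t)$. A nonzero tangent vector $w$ to it has $w_i(t)=0$, so $w_{i-1}(t)w_{i+1}(t)<0$ by Lemma 2. Hence $q_-$ is a strictly decreasing function of $q_+$.

The curve contains $\gamma_{i-1}^t$, where $q_-=y_{i-1}(t)$, and $\gamma_i^t$, where $q_+=y_{i+1}(t)$. Let $I(t)$ be the open arc between them, which may be empty. By monotonicity, it is exactly the part of the curve where
$$(y_{i-1}(t)-q_-)(y_{i+1}(t)-q_+)>0.$$
If $\theta\in I(t)$, then $y-\theta$ is nonzero and $t$ is singular for it. Lemma 2 yields:
$$\text{each }\theta\in\Theta\text{ belongs to }I(t)\text{ for at most }n+1\text{ values of }t.\tag{6}$$

By Lemma 4(iii), $|q_\pm|\le21M$ at both endpoints of the arc, and hence along it. The speed bound and periodicity then give
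$$|\theta_j(0)|\le25M\qquad(\theta\in I(t),\ j=i-1,i,i+1).\tag{7}$$

*Step 2: integrating the count.* Define
$$\Psi(t,q_+)=(K_i^t)^{-1}(y_i(t),q_+)$$
on the open set of pairs for which $0<t<N$ and the corresponding $\theta$ lies in $I(t)$. By (6), $\Psi$ is at most $(n+1)$-to-one. By (7), its image lies in a square of side $50M$. The area formula gives
$$\iint|\det D\Psi|\le(n+1)(50M)^2.$$
Differentiating $K_i^t(\Psi(t,q_+))=(y_i(t),q_+)$ gives
$$DK_i^t\cdot D\Psi=\begin{pmatrix}v_i(t,\theta)&0\\-\dot\theta_{i+1}(t)&1\end{pmatrix}.$$
Thus $|v_i|\le H^2|\det D\Psi|$, and
$$\int_0^N\!\!\int_{I(t)}|v_i|\,|dq_+|\,dt\le B:=(n+1)H^2(50M)^2.$$
The map $(t,q_-)\mapsto(K_{i-1}^t)^{-1}(q_-,y_i(t))$ gives the same bound with $|dq_-|$. With the length element $d\lambda=|dq_-|+|dq_+|$, we obtain
$$\int_0^N\!\!\int_{I(t)}|v_i|\,d\lambda\,dt\le2B.\tag{8}$$

*Step 3: a lower bound on each arc.* On the curve,
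$$v_i=F_i(t,y_{i-1},y_i,y_{i+1})-F_i(t,q_-,y_i,q_+).$$
So $v_i$ is $\ell$-Lipschitz with respect to $\lambda$. At either endpoint of $I(t)$, one of the differences $y_{i\pm1}-q_\pm$ vanishes, and the other is at most the length of $I(t)$ in absolute value. That length is therefore at least $r_i(t)/\ell$. Integrating from an endpoint where $|v_i|=r_i$ gives
$$\int_{I(t)}|v_i|\,d\lambda\ge\int_0^{r_i/\ell}(r_i-\ell\lambda)\,d\lambda=\frac{r_i^2}{2\ell}.$$
By (8), for every $i$,
$$\int_0^Nr_i^2\,dt\le4\ell B.\tag{9}$$

*Step 4: removing the periodic motion.* Put $Z(t)=(K_i^t)^{-1}(y_i(t),y_{i+1}(t))$. Differentiation gives
$$DK_i^t\,\dot Z=\big(v_i(t,\gamma_i^t),\ v_{i+1}(t,\gamma_i^t)\big),$$
so $\|\dot Z\|_1\le H(r_i+r_{i+1})$. At integer times, $Z(k)=(y_i(k),y_{i+1}(k))$. Cauchy–Schwarz and (9) give
$$\sum_{k=0}^{N-1}|y_i(k+1)-y_i(k)|^2\le\int_0^N\|\dot Z\|_1^2\,dt\le16\ell H^2B.$$
This is the stated bound. ∎

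## 5. Proof of Theorem 1

Proposition 5 does not involve $\delta$, so we can pass to a limit of regular chains. We may assume $R>0$.

*Normalizing time.* Put $\ell=1+\Lambda$ and use the new time
$$\tau(t)=\ell^{-1}\int_0^t\big(L(s)+1/T\big)\,ds.$$
This function and its inverse are locally absolutely continuous, and $\tau(t+T)=\tau(t)+1$. Since $L/\dot\tau\le\ell$, we may assume $T=1$ and $L\equiv\ell$.

*Subtracting a periodic function.* Let $\bar x$ be the $1$-periodic function equal to $x(t)-t(x(1)-x(0))$ on $[0,1]$. Put $y=x-\bar x$, which has the same increments over a period as $x$. Write $y^k(t)=y(k+t)$ for $t\in[0,1]$ and $0\le k<N$. By (H), almost everywhere,
$$\dot y_j^k-\dot y_j^m\le\ell D_j(y^k-y^m).\tag{10}$$
Gronwall's inequality gives $|y^k-y^0|\le ER$. Also $|y^0|,|\dot y^0|\le R$. With $\rho=2ER$, it follows that
$$|y^k|\le\rho,\qquad|\dot y^k|\le2\ell\rho.$$

*Extending the field.* Following McShane's extension formula, put
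$$g_j(t,\xi)=\min_{0\le m<N}\big[\dot y_j^m(t)+\ell D_j(\xi-y^m(t))\big]\qquad(\xi\in\mathbb R^n).$$
Set $g=0$ on the exceptional null set of times, and extend it periodically. The function $g_j$ is measurable in $t$ and depends only on $\xi_j$ and its neighbours. It is $\ell$-Lipschitz in each of these variables and nondecreasing in the neighbours. By (10), $g_j(t,y^k(t))=\dot y_j^k(t)$ almost everywhere. For $|\xi|\le\rho$ we have $|g_j|\le8\ell\rho$.

Let $\kappa$ be the nearest-point projection of $\mathbb R$ onto $[-\rho,\rho]$. For $\xi\in\mathbb R^{n+2}$ define
$$b_j(t,\xi)=g_j\big(t,\kappa(\xi_1),\dots,\kappa(\xi_n)\big)-\tfrac14\big(\kappa(\xi_{j-1})+\kappa(\xi_{j+1})\big).$$
Then $(0,y,0)$ solves (5) with these $b_j$, and $|b_j|\le M:=9\ell\rho$. The difference quotients of $b_j$ lie in $[-\ell,\ell]$ for $\xi_j$, and in $[-\frac14,\ell-\frac14]$ for $\xi_{j\pm1}$.

*Smoothing.* Convolve $b_j$ in time and space with a nonnegative mollifier of width $\varepsilon\in(0,1)$, and multiply by $1-\varepsilon$. The resulting functions $b_j^\varepsilon$ define a regular chain with the same $M$ and $\ell$, and with $\delta=\varepsilon/4$.

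For each fixed $\xi$, $b^\varepsilon(\cdot,\xi)\to b(\cdot,\xi)$ in $L^1(0,N)$. The uniform Lipschitz bound, applied on finite nets of the cube $|\xi|\le\rho$, then gives
$$\int_0^N\sup_{|\xi|\le\rho}|b^\varepsilon(t,\xi)-b(t,\xi)|\,dt\to0.$$
By Gronwall's inequality, the solutions $y^\varepsilon$ of the regular chains with initial value $(0,y(0),0)$ converge uniformly on $[0,N]$ to $(0,y,0)$. In particular, $|y^\varepsilon|\le M$ for small $\varepsilon$.

Apply Proposition 5 and let $\varepsilon\to0$. The sum in Theorem 1 is at most
$$40000\,\ell\,(4E^3)^4(n+1)(18\ell ER)^2\le10^{10}\ell^3e^{42\ell}nR^2\le e^{70\ell}nR^2.\qquad∎$$

## 6. Proofs of Theorems 2 and 3

Under (H), the difference $z$ of two solutions satisfies a linear system as in Lemma 1. Indeed, where $\dot z_j\ge0$, write $\dot z_j=\sigma LD_j(z)$ with $\sigma(t)\in[0,1]$ measurable, and take
$$a_{jj}=\sigma L\operatorname{sgn}z_j,\qquad a_{j,j\pm1}=\sigma L\,\mathbf 1_{\{z_{j\pm1}>0\}}.$$
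Where $\dot z_j<0$, apply the same construction to $-z$.

**Proof of Theorem 2.** Put $x^k=x(\cdot+kT)|_{[0,T]}$. Gronwall's inequality gives
$$\|x^k-x^m\|_\infty\le e^{3\Lambda}|x(kT)-x(mT)|.$$
So $(x^k)$ is precompact in $C([0,T];\mathbb R^n)$. Theorem 1 gives $\sum_k\|x^{k+1}-x^k\|_\infty^2<\infty$, which proves the first assertion.

By the Lipschitz bound, every uniform limit point is a solution. Its values at $0$ and $T$ agree, so it extends $T$-periodically. A precompact sequence whose consecutive distances tend to zero has a nonempty, compact, connected limit set.

Apply Lemma 1 to $z(t)=x(t+T)-x(t)$. The component $z_1$ is eventually nonnegative or eventually nonpositive. For each $t$, the bounded sequence $x_1(t+kT)$ is therefore eventually monotone, and it converges. Thus all members of $\omega(x)$ have the same first component. The last component is treated in the same way.

If $f$ is autonomous, then $x(t+T)-x(t)\to0$ for every $T>0$. The solution through any limit point of $x(t)$ is therefore constant. ∎

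**Proof of Theorem 3.** (a) By Theorem 2, $\omega(x)$ is a connected subset of a totally disconnected set. It is a single point, so $x$ entrains.

(b) Let $w$ be the difference of two members of $\omega(x)$, so $w_1\equiv w_n\equiv0$. Suppose that $w_1,\dots,w_k$ vanish identically and that $k+1\to k$ is effective. The $k$th equation forces $w_{k+1}$ to vanish at some time. Since $w_k\equiv0$, the vector $(w_{k+1},\dots,w_n)$ solves a system as in Lemma 1. By periodicity, $w_{k+1}\equiv0$.

By induction, $w_j\equiv0$ at every site with an effective path to $1$. The same holds for paths to $n$. Hence $w=0$.

(c) Hypothesis (H) holds for $f+c$ on each compact subset of $\Omega$. By Theorem 2, it suffices to show that the $T$-periodic solutions are isolated for almost every $c$.

Let $Q(\xi,c)=x(T;\xi,c)-\xi$, a $C^1$ map on an open subset of $\mathbb R^{2n}$. At a zero of $Q$, let $A(t)$ be the Jacobian along the periodic solution, and let $\Phi$ be its transition matrix. Then
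$$\partial_\xi Q=\Phi(T,0)-I,\qquad\partial_cQ=\int_0^T\Phi(T,t)\,dt.$$
Suppose $\eta\ne0$ is orthogonal to the range of $DQ$. Then $\psi(t)=\Phi(T,t)^\top\eta$ is a nonzero $T$-periodic solution of $\dot\psi=-A^\top\psi$ with mean zero.

Let $k$ be the first index with $\psi_k\not\equiv0$. The vector $(\psi_k,\dots,\psi_n)(-t)$ solves a system as in Lemma 1. Hence $\psi_k$ never vanishes, contradicting its zero mean.

Thus $DQ$ is onto at every zero, and $Q^{-1}(0)$ is an $n$-dimensional $C^1$ manifold. By Sard's theorem in equal dimensions, almost every $c$ is a regular value of the projection $(\xi,c)\mapsto c$ on this manifold. The fibre over such a $c$ is discrete. ∎

## 7. Proof of Theorem 4

Some site has no path in $\mathcal A$ to either end. So there are $2\le a\le b\le n-1$ such that neither $a\to a-1$ nor $b\to b+1$ belongs to $\mathcal A$.

*Two decaying inputs.* For $t\ge t_0$, with $t_0$ a large integer, take
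$$h(t)=\sin\log t\quad\text{in case 1},\qquad h(t)=\sin\frac{\sqrt t}{\log^2t}\quad\text{in case 2}.$$
Put $v=1/\log t$ and $u=v+\dot h$. In both cases,
$$\dot h=O(t^{-1/2}),\qquad\ddot h=O\big(1/(t\log^4t)\big),\qquad h^{(3)}=O(t^{-3/2}).$$
Hence $\dot u\sim\dot v=-1/(t\log^2t)$. For large $t_0$, both $u$ and $v$ lie in $(0,1)$ and decrease strictly to zero.

Define $\varphi(u(t))=-\dot u(t)$ and $\psi(v(t))=-\dot v(t)$. Extend both functions by zero on $(-\infty,0]$, and smoothly and nonnegatively to the right. For small $s>0$ we have $\psi(s)=s^2e^{-1/s}$, so $\psi$ is $C^\infty$. Also
$$\varphi'(u(t))=-\ddot u/\dot u=O(t^{-1/2}\log^2t)\to0,$$
so $\varphi$ is $C^1$.

In case 1, put $\tau=\log t$. Then $u=1/\tau+e^{-\tau}\cos\tau$ has bounded $\tau$-derivatives of all orders, $u_\tau\sim-\tau^{-2}$, and $\varphi(u)=-e^{-\tau}u_\tau$. By induction, each derivative of $\varphi$ equals $e^{-\tau}$ times a polynomial in $1/u_\tau$ and the $\tau$-derivatives of $u$. Each therefore tends to zero as $u\downarrow0$, so $\varphi$ is $C^\infty$.

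*The system.* Split the sites into the blocks $\{j<a\}$, $\{a\le j\le b\}$ and $\{j>b\}$. Let $(\Delta x)_j=\sum_k(x_k-x_j)$, summed over the neighbours of $j$ in its own block. Consider
$$\dot x_j=(\Delta x)_j+\begin{cases}-\varphi(x_j),&j<a,\\ \mathbf 1_{j=a}\,x_{a-1}+\mathbf 1_{j=b}\,x_{b+1}-\chi(x_j),&a\le j\le b,\\ \psi(-x_j),&j>b.\end{cases}$$
For smooth $\chi$, this system satisfies (H) on compact boxes. Every arrow except $a\to a-1$ and $b\to b+1$ is effective.

First take $\chi=0$. There is a solution equal to $u(t)$ throughout the left block and to $-v(t)$ throughout the right block. The sum $S=\sum_{j=a}^bx_j$ satisfies $\dot S=u-v=\dot h$, so we can choose initial values with $S=h$. The deviations of the middle coordinates from their mean satisfy an exponentially stable linear system with bounded input. Hence this solution is bounded.

Choose $r>1$ so that its middle coordinates stay in $[-r+1,r-1]$. Now take a smooth odd $\chi$ that vanishes on this interval and has $\chi(r)\ge1$. The solution is unchanged. On each face of the box
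$$[0,1]^{a-1}\times[-r,r]^{b-a+1}\times[-1,0]^{n-b}$$
the field points weakly inward, so the box is forward invariant. Since the system is autonomous, we may shift the initial time $t_0$ to $0$ afterwards.

*Case 1.* For every $T>0$, the sequence $S(t_0+kT)=\sin\log(t_0+kT)$ fails to converge. The solution does not entrain.

*Case 2.* The phase $\sqrt k/\log^2k$ eventually increases to infinity, with increments tending to zero. So for some $c_0>0$ and all large $N$,
$$\sum_{k=t_0}^N|S(k+1)-S(k)|\ge c_0\frac{\sqrt N}{\log^2N}.$$
For $1\le p<2$, Hölder's inequality gives
$$\sum_{k=t_0}^N|S(k+1)-S(k)|^p\ge c_0^p\,\frac{N^{1-p/2}}{\log^{2p}N}\longrightarrow\infty.$$
Divergence for $p<1$ follows because the increments tend to zero. Finally, $|S(k+1)-S(k)|\le n\,|x(k+1)-x(k)|$, which proves the claim. ∎

## References

1. J. Smillie, Competitive and cooperative tridiagonal systems of differential equations, *SIAM J. Math. Anal.* 15 (1984).
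2. H. L. Smith, Periodic tridiagonal competitive and cooperative systems of differential equations, *SIAM J. Math. Anal.* 22 (1991).
3. M. Margaliot and E. D. Sontag, Revisiting totally positive differential systems: a tutorial and new results, *Automatica* 101 (2019). Theorem numbers refer to the supplied arXiv version.
4. B. Schwarz, Totally positive differential systems, *Pacific J. Math.* 32 (1970).
5. E. Weiss and M. Margaliot, A generalization of Smillie's theorem on strongly cooperative tridiagonal systems, *Proc. 57th IEEE CDC* (2018).
6. P. de Mottoni and A. Schiaffino, Competition systems with periodic coefficients: a geometric approach, *J. Math. Biol.* 11 (1981).
7. J. K. Hale and A. S. Somolinos, Competition for fluctuating nutrient, *J. Math. Biol.* 18 (1983).
8. C. Fang, M. Gyllenberg and Y. Wang, Floquet bundles for tridiagonal competitive-cooperative systems and the dynamics of time-recurrent systems, *SIAM J. Math. Anal.* 45 (2013).
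9. R. Katz, M. Margaliot and E. Fridman, Entrainment to subharmonic trajectories in oscillatory discrete-time systems, *Automatica* 116 (2020).
10. T. I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, *Differential Equations* 4 (1968).
11. B. Fiedler and T. Gedeon, A Lyapunov function for tridiagonal competitive-cooperative systems, *SIAM J. Math. Anal.* 30 (1999).
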